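\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}

\begin{document}

\title[A formula for the test ideal in mixed characteristic]{A formula for the test ideal in mixed characteristic and the rationality of jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

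\subjclass{13A35, 13B22, 13A30, 14G45}
\keywords{test ideal, core, reduction, mixed characteristic, jumping number, plus-pure threshold}

\begin{abstract}
We give a formula for the test ideal $\tau(\fa^t)$ of an ideal containing a power of $p$ in a complete regular local ring with perfect residue field of characteristic $p$. The formula involves only integral closures and roots of a regular system of parameters. It has two consequences. (1) For such ideals, in positive and in mixed characteristic, the test ideal is the only theory of multiplier ideals that satisfies the restriction theorem and sends $I^{\ell(I)}$ into the core of $I$. (2) In mixed characteristic the jumping numbers, and in particular the plus-pure threshold, are rational and have no limit point for all $\m$-primary ideals, all hypersurfaces with an isolated singularity, and all ideals in dimension two. We also compute a threshold and show that the hypothesis of the formula is needed.
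\end{abstract}

\maketitle

\section{Introduction}

In \cite{FVV}, Fouli, Vassilev and Vraciu proved for several classes of ideals in characteristic $p$ that the intersection of the $*$-reductions of $I$ is $J(J:I)$, with $J$ a minimal $*$-reduction. Each class is defined by a condition on the test ideal, whose product with $I$ lies in every $*$-reduction. Test ideals play the same role for $\core(I)$, the intersection of all reductions of $I$, introduced by Rees and Sally \cite{RS}. In a regular local ring of characteristic $p$, the test ideals $\tau(\fa^t)$ of Hara and Yoshida \cite{HY} satisfy
\begin{equation}\label{eq:core}
\tau(I^{\ell(I)})\subseteq \core(I),
\end{equation}
where $\ell(I)$ is the analytic spread. This is a strong form of the Brian\c{c}on--Skoda theorem. Lipman's adjoint \cite{Li} has the same property, and Huneke and Swanson \cite{HS} used it to compute cores in dimension two.

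Two questions arise. Is the test ideal merely a convenient source of elements of the core, or is it forced on us by \eqref{eq:core}? And how much of its theory survives without a Frobenius map?

In characteristic $p$, Blickle, Musta\c{t}\u{a} and Smith \cite{BMS} gave an explicit formula for $\tau(\fa^t)$, and the values of $t$ at which this ideal jumps are known to be rational and discrete (\cite{BMS}, \cite{KLZ}, \cite{ST}). In mixed characteristic, test ideals have been constructed from perfectoid rings, big Cohen--Macaulay algebras and alterations (\cite{MS1}, \cite{MS2}, \cite{HLS}, \cite{B+}). They are hard to compute. The first jumping number, called the plus-pure threshold, has been determined in special families, for instance in \cite{C+}. To our knowledge its rationality was open even for $\m$-primary ideals and even in dimension two.

We address both questions for complete regular local rings with perfect residue field. The starting point is a formula in mixed characteristic. If $\fa$ contains a power of $p$, then $\tau(\fa^t)$ is generated by the coefficients of those elements of the rings $R[x_1^{1/p^n},\ldots,x_d^{1/p^n}]$ that are integral over $\fa^{t+\eps}$ for some $\eps>0$. We deduce that \eqref{eq:core}, the restriction theorem and two formal rules determine the test ideal of every such $\fa$. This characterization mentions neither Frobenius nor any auxiliary algebra, and it appears to be new in characteristic $p$ as well. We then prove that the jumping numbers of $\fa$ are rational and discrete whenever $\fa$ defines, after inverting $p$, a possibly empty divisor with simple normal crossings support. We do not settle the case of an arbitrary generic fiber.

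The formula rests on Scholze's approximation lemma \cite[Corollary~6.7]{Sc}, which we use in the form due to Kedlaya (see \cite{Ke}). What matters for us is that Kedlaya's procedure stops after finitely many steps. Its output therefore lies in a Noetherian ring of characteristic $p$, where the arguments of \cite{BMS}, \cite{KLZ} and \cite{Bl} can be adapted. Frobenius roots modulo powers of $p$ also appear in \cite{BQ}. Replacing a hypersurface by a $p$-adic tubular neighborhood, as we do in Section~\ref{jump}, is an idea taken from \cite{Sc}.

The paper is organized as follows. Section~\ref{prel} contains the definition of the test ideal and the two theorems on absolute integral closures that we need. In Section~\ref{form} we prove the formula (Theorem~\ref{formula}) and give four criteria that characterize the test ideal (Theorem~\ref{unique}). In Section~\ref{jump} we prove rationality and discreteness (Theorem~\ref{rational} and Corollary~\ref{cases}). In Section~\ref{ex} we compute a threshold and show that the formula can fail for ideals containing no power of $p$.

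\section{Preliminaries}\label{prel}

Fix a prime $p$. The letter $q$ always denotes a power of $p$. Let $\mathcal C$ be the category of complete regular local rings of positive dimension with perfect residue field of characteristic $p$, and local homomorphisms. Throughout, $(R,\m,k)$ is in $\mathcal C$ and $x_1,\ldots,x_d$ is a regular system of parameters. We write $R^+$ for the integral closure of $R$ in an algebraic closure of its fraction field.

By a \emph{valuation} we mean a real-valued valuation $w$ of the fraction field of $R^+$ that is nonnegative on $R^+$ and positive on $\m$. These valuations detect integral dependence in every module-finite extension of $R$ inside $R^+$ \cite[Section~6.8]{SH}.

\begin{dfn}
A \emph{formal product} on $R$ is an expression $\ba=\prod_i\fa_i^{t_i}$ with finitely many nonzero ideals $\fa_i$ and real numbers $t_i>0$. We put $w(\ba)=\sum t_iw(\fa_i)$ and
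$$\ba_>=\{z\in R^+ : \text{there is $\eps>0$ with } w(z)\ge(1+\eps)w(\ba)\text{ for all } w\}.$$
An ideal is \emph{$p$-open} if it contains a power of $p$, and $\ba$ is $p$-open if every $\fa_i$ is.
\end{dfn}

Thus $\m$-primary ideals are $p$-open, and in characteristic $p$ all ideals are.

\begin{theorem}\label{plus}
\begin{enumerate}[$($a$)$]
\item {\rm(\cite{HH1}, \cite{Bh})} For every $\m$-primary ideal $\fc$, the $R/\fc$-module $R^+/\fc R^+$ is faithfully flat, hence free.
\item {\rm(\cite{HH2}, \cite{RVS1})} Let $S\subseteq R^+$ be module-finite over $R$, and let $K\subseteq S$ be an ideal with $r$ generators. Then $\overline{K^{L+r-1}}\subseteq K^LR^++\m^MR^+$ for all $L,M\ge1$.
\end{enumerate}
\end{theorem}

In each part the first reference treats characteristic $p$. The second treats mixed characteristic, where the results are stated for the $p$-adic completion of $R^+$. Part (a) gives $\fc R^+\cap R=\fc$ and $\fc R^+:g=(\fc:g)R^+$ for $g\in R$. It applies equally to every regular module-finite extension of $R$ inside $R^+$.

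Let $Z\subseteq R^+$ be a subset. By (a) there is a smallest ideal $\fc_M\supseteq\m^M$ with $Z\subseteq\fc_MR^+$, and $\fc_{M+1}+\m^M=\fc_M$. Since $R$ is complete, $\fc=\bigcap\fc_M$ is the smallest ideal with $Z\subseteq(\fc+\m^M)R^+$ for all $M$. We call it the \emph{content} of $Z$.

\begin{dfn}
The \emph{test ideal} $\tau(\ba)$ is the content of $\ba_>$. A decreasing family of ideals $\mathcal F(t)$ \emph{jumps} at $t>0$ if $\mathcal F(t')\ne\mathcal F(t)$ for all $t'<t$. The \emph{jumping numbers} of $\fa$ are the jumps of $\tau(\fa^t)$, and the smallest one is the \emph{plus-pure threshold} of $\fa$.
\end{dfn}

For a principal ideal, $\tau(f^t)$ is the test ideal of \cite{MS2}, formed with the completion of $R^+$, at the exponent $t+\eps$. The threshold is then $\sup\{t: f^t\notin\m R^+\}$, as in \cite{C+}. The ideals $\ba_>$ are used to study nonprincipal ideals in \cite{RVS2}.

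\begin{lemma}\label{gen}
Let $\ba=\prod\fa_i^{t_i}$. Suppose that for every $q$ we are given ideals $J_{i,q}\subseteq R^+$, with a number of generators bounded independently of $q$, such that $q\,w(J_{i,q})=w(\fa_i)$ for all $w$. Then the products $\prod_iJ_{i,q}^{\,j_i}$ with all $j_i>qt_i$ lie in $\ba_>$, and they generate it modulo $\m^MR^+$ for every $M$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $z\in\ba_>$, with $\eps$ as in the definition. Choose positive integers $D,e_i$ with $t_i<e_i/D<(1+\eps)t_i$. The ideal $K=\prod J_{i,q}^{e_i}$ has at most $r$ generators, with $r$ independent of $q$, and $w(z)\ge (q/D)w(K)$ for all $w$. By Theorem~\ref{plus}(b), $z\in K^{\lfloor q/D\rfloor-r}+\m^MR^+$. For large $q$ we have $e_i(\lfloor q/D\rfloor-r)>qt_i$.
\end{proof}

One may always take for $J_{i,q}$ the ideal generated by $q$th roots of fixed generators of $\fa_i$. In characteristic $p$ this gives $\tau(\fa^t)=\sum_q\sum_{j>qt}(\fa^j)^{[1/q]}$, which is the ideal of Hara and Yoshida by \cite[Section~2]{BMS}.

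\begin{lemma}\label{trunc}
Put $\ba_{\eps,N}=\prod(\fa_i+p^NR)^{(1+\eps)t_i}$. If $N\eps t_i\ge M$ for all $i$, then
$$(\ba^{1+\eps})_>\subseteq(\ba_{\eps,N})_>\subseteq\ba_>+\m^MR^+.$$
\end{lemma}

\begin{proof}
The first inclusion is clear. Apply Lemma~\ref{gen} to $\ba_{\eps,N}$, using $q$th roots of $p^N$ and of generators of the $\fa_i$. If one of the resulting monomials has more than $qt_i$ factors coming from $\fa_i$ for every $i$, then it lies in $\ba_>$. Otherwise it has more than $\eps qt_i$ factors $p^{N/q}$ for some $i$, and it is divisible by $p^M$.
\end{proof}

We close the section with some notation. Write $R=A/(\xi)$, where $A=W(k)[[X_1,\ldots,X_d]]$, $X_i\mapsto x_i$ and $\xi\in p+(X_1,\ldots,X_d)$. Put
$$A_n=W(k)[[X_1^{1/p^n},\ldots,X_d^{1/p^n}]],\qquad R_n=A_n/(\xi)=R[x_1^{1/p^n},\ldots,x_d^{1/p^n}],$$
with unions $A_\infty$ and $R_\infty\subseteq R^+$. Each $R_n$ belongs to $\mathcal C$. Every $g\in R_\infty$ is uniquely a finite sum $\sum g_\alpha x^\alpha$ with $g_\alpha\in R$ and $\alpha\in(\mathbb Z[1/p]\cap[0,1))^d$. We call the $g_\alpha$ the \emph{coefficients} of $g$. By Theorem~\ref{plus}(a) for $R_n$, they generate the content of $g$.

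The ring $C=A_\infty/pA_\infty=\bigcup_n k[[X^{1/p^n}]]$ is perfect, so the $p$-adic completion of $A_\infty$ is $W(C)$. We write $[c]$ for the Teichm\"uller lift of $c\in C$, and $\theta$ for the natural map from $W(C)$ onto the $p$-adic completion of $R_\infty$.

A valuation $w$ extends to that completion by continuity, possibly with the value $\infty$. Setting $w(c)=w(\theta[c])$ gives a multiplicative function on $C$. It satisfies the ultrametric inequality because $[c+c']=\lim_q([c^{1/q}]+[c'^{1/q}])^q$. Finally put $\widetilde w(\sum p^j[c_j])=\inf_j w(c_j)$. The homogeneity of the Witt polynomials gives the standard inequalities
$$\widetilde w(z+z')\ge\min\{\widetilde w(z),\widetilde w(z')\},\qquad \widetilde w(zz')\ge\widetilde w(z)+\widetilde w(z'),$$
and clearly $w(\theta z)\ge\widetilde w(z)$.

\section{Criteria and formulas for the test ideal}\label{form}

The proof of part (a) below is Kedlaya's. We include it because we need its output to lie in $C$ rather than in a completion of $C$.

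\begin{lemma}\label{tilt}
Let $\fa$ be the product of a monomial in $x_1,\ldots,x_d$ and a nonzero $p$-open ideal.
\begin{enumerate}[$($a$)$]
\item There are $c_1,\ldots,c_r\in C$ with $w(\fa)=\min_iw(c_i)$ for all $w$. We call such a family a \emph{tilt} of $\fa$.
\item The tilt can be chosen so that for all $q$ and $M$ there are $g_1,\ldots,g_r\in R_\infty$ with $g_i\equiv\theta[c_i^{1/q}]\pmod{p^M}$ and $q\min_iw(g_i)=w(\fa)$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic $p$ we have $C=R_\infty$ and there is nothing to prove. Assume mixed characteristic, and normalize $w(p)=1$. Since $\theta[X^\alpha]=x^\alpha$, we may drop the monomial factor and assume $p^N\in\fa$ with $N\geq 1$.

Write $\xi=[\varpi]+p\xi'$. The map $W(C)\to W(k)$ sends $\xi$ to $p$, so $\xi'$ is a unit. Hence $p=\theta(\pi)$ for a unit multiple $\pi$ of $[\varpi]$, and $w(\varpi)=1$. Given $f\in R$, choose a lift $z_0\in A$ and define recursively
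\begin{equation}\label{eq:rec}
z_i=[b_i]+py_i,\qquad z_{i+1}=[b_i]+\pi y_i .
\end{equation}
Then $\theta(z_i)=f$ for all $i$. We claim that
\begin{equation}\label{eq:approx}
\min\{w(f),N\}=\min\{w(b_{N-1}),N\}\quad\text{for all }w.
\end{equation}

Fix $w$, and call $i$ \emph{stable} if $w(b_i)<\widetilde w(y_i)+1$. In that case $w(f)=w(b_i)=w(b_{i+1})$ and $\widetilde w(y_{i+1})\ge\widetilde w(z_{i+1})\ge w(b_{i+1})$, so $i+1$ is stable too. If $i$ is not stable, then $\widetilde w(y_{i+1})\ge\widetilde w(z_{i+1})\ge\widetilde w(y_i)+1$.

If $N-1$ is stable, then \eqref{eq:approx} holds. If not, no smaller index is stable, so $\widetilde w(y_{N-1})\ge N-1$. Then $w(b_{N-1})$ and $w(f)$ are both at least $N$. This proves the claim.

The elements $b_{N-1}$ attached to generators of $\fa$, together with $\varpi^N$, form a tilt. For (b), note that $\min w(c_i^{1/q})\le N$. So any $g_i\in R_\infty$ congruent to $\theta[c_i^{1/q}]$ modulo $p^{M+N+1}$ will do.
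\end{proof}

\begin{theorem}\label{formula}
Let $\ba$ be a $p$-open formal product on $R$. Then $\ba_>\cap R_\infty$ generates $\ba_>$ modulo $\m^MR^+$ for every $M$. Consequently
$$\tau(\ba)=\Big(g_\alpha\ :\ g=\sum g_\alpha x^\alpha\in\ba_>\cap R_\infty\Big).$$
In particular, for a $p$-open ideal $\fa$, the ideal $\tau(\fa^t)$ is generated by the coefficients of all $g\in R_n$, $n\ge0$, such that $g^D\in\overline{\fa^{e}R_n}$ for some positive integers $D,e$ with $e/D>t$.
\end{theorem}

\begin{proof}
By Lemma~\ref{tilt}(b), the ideals $J_{i,q}$ in Lemma~\ref{gen} can be chosen to be generated by elements of $R_\infty$.
\end{proof}

\begin{cor}\label{pert}
Let $\ba$ be any formal product, $\fc$ an $\m$-primary ideal and $0\ne h\in R$. If $h^{1/q}\ba_>\subseteq\fc R^+$ for all large $q$, then $\tau(\ba)\subseteq\fc$.
\end{cor}

\begin{proof}
Say $\m^M\subseteq\fc$. Let $\eps>0$ and choose $N$ as in Lemma~\ref{trunc}. For $g\in(\ba_{\eps,N})_>\cap R_n$ we get $h^{1/q}g\in\fc R^+$, hence $h^{1/q}\in(\fc R_n:g)R^+$. Since $w(h^{1/q})\to0$, the colon is the unit ideal, so $g\in\fc R_n$. By Theorem~\ref{formula}, $(\ba^{1+\eps})_>\subseteq(\ba_{\eps,N})_>\subseteq\fc R^+$. Now take the union over $\eps$.
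\end{proof}

We now state the criteria that characterize the test ideal.

\begin{dfn}
A \emph{multiplier system} assigns an ideal $\T(\ba)\subseteq R$ to every formal product $\ba$ on every ring $R$ of $\mathcal C$, subject to the following conditions.
\begin{enumerate}[(T1)]
\item $\T(R)=R$. Moreover $g\,\T(\ba)\subseteq\T(\bb)$ whenever $g\in R$ and $w(g)+w(\ba)\ge w(\bb)$ for all $w$.
\item For each $\ba$ there is $\eps>0$ with $\T(\ba^{1+\eps})=\T(\ba)$.
\item $\T(\ba S)\subseteq\T(\ba)S$ for every map $R\to S$ in $\mathcal C$ such that all $\fa_iS$ are nonzero.
\item $\T(I^{\ell(I)})\subseteq\core(I)$ for every nonzero proper ideal $I$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{exist}
The test ideal is a multiplier system.
\end{prop}

\begin{proof}
(T1) Clearly $\tau(R)=R$. Let $g\neq0$ be as in (T1) and put $\fc=\tau(\bb)+\m^M$. Then $g^{1+1/q}\ba_>\subseteq\bb_>\subseteq\fc R^+$, so $g^{1/q}\ba_>\subseteq(\fc:g)R^+$ for all $q$. Corollary~\ref{pert} gives $g\tau(\ba)\subseteq\fc$, and $M$ is arbitrary.

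(T2) The ideal $\ba_>$ is the increasing union of the ideals $(\ba^{1+\eps})_>$, and $R$ is Noetherian.

(T3) Extend the map to $R^+\to S^+$. Apply Lemma~\ref{gen} in both rings, using $q$th roots of generators of the $\fa_i$ and their images. It shows that the image of $\ba_>$ generates an ideal containing $(\ba S)_>$, modulo each power of the maximal ideal of $S$.

(T4) Let $J$ be a reduction of $I$. In a finite unramified extension of $R$, the ideal $J$ has a reduction generated by $\ell(I)$ elements. By Theorem~\ref{plus}(b), $(I^{\ell(I)})_>\subseteq(J+\m^M)R^+$ for all $M$.
\end{proof}

We use (T4) only through the following consequence of (T1) and (T4):
\begin{equation}\label{eq:BS}
\T(\ba)\subseteq I\quad\text{if $I\subseteq\m$ has $r$ generators and $w(\ba)\ge r\,w(I)$ for all $w$.}
\end{equation}

\begin{lemma}\label{two}
Let $\T$ be a multiplier system.
\begin{enumerate}[$($a$)$]
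\item $\T(\ba\,\m^{dN})\subseteq\m^N\T(\ba)$ for all $\ba$ and $N\geq1$.
\item Let $J=(g_1,\ldots,g_r)\subseteq\m$, and let $P_1,\ldots,P_m$ be nonzero elements of $\m$, generating an ideal $(P)$. Let $E\ge L\ge1$ be integers and $0<\eta<1/(mE)$. Then
$$\T\big((J^E+(P))^{(L+r)/E}(P_1\cdots P_m)^{1-\eta}\big)\subseteq J^L+(P).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S=R[[Y_1,\ldots,Y_d]]$. By (T1), (T3) and \eqref{eq:BS},
$$\T(\ba S\,(Y)^{dN})\subseteq\T(\ba)S\cap(Y_1^N,\ldots,Y_d^N)=(Y_1^N,\ldots,Y_d^N)\T(\ba)S.$$
Now apply (T3) to the map $S\to R$ with $Y_i\mapsto x_i$.

(b) By (T3) we may assume that the $g_i$ and $P_j$ are power series variables. Then $J^L+(P)$ is the intersection of the ideals $(g_1^{k_1},\ldots,g_r^{k_r})+(P)$ with $k_i\ge1$ and $\sum k_i=L+r-1$. Such an ideal equals $I:h$, where $I=(g_1^E,\ldots,g_r^E)+(P)$ and $h=\prod g_i^{E-k_i}$. If $\ba$ is the formal product in the statement, then
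$$w(h)+w(\ba)\ge\Big(r-\frac{L+r-1}{E}+\frac{L+r}{E}+m-m\eta\Big)w(I)\ge(r+m)w(I).$$
Hence $h\T(\ba)\subseteq I$ by (T1) and \eqref{eq:BS}.
\end{proof}

\begin{theorem}\label{unique}
Let $\T$ be a multiplier system. Then $\T(\ba)\subseteq\tau(\ba)$ for every formal product $\ba$, and $\T(\ba)=\tau(\ba)$ if $\ba$ is $p$-open. In particular, equality holds for all ideals in characteristic $p$ and for all $\m$-primary ideals in mixed characteristic.
\end{theorem}

\begin{proof}
It suffices to treat $p$-open products. Indeed, for arbitrary $\ba$ and $M$, small $\eps$ and large $N$, that case and Lemma~\ref{trunc} give
$$\T(\ba)=\T(\ba^{1+\eps})\subseteq\T(\ba_{\eps,N})=\tau(\ba_{\eps,N})\subseteq\tau(\ba)+\m^M.$$

So let $\ba=\prod\fa_i^{t_i}$ be $p$-open and put $\fc=\tau(\ba)$. If $g\in\ba_>\cap R_n$, then $g\in\T(\ba R_n)\subseteq\T(\ba)R_n$ by (T1) and (T3). Thus the coefficients of $g$ lie in $\T(\ba)$, and Theorem~\ref{formula} gives $\fc\subseteq\T(\ba)$.

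For the other inclusion we may assume $\fc\ne R$. Take $\eps$ as in (T2) and integers $D,e_i$ with $t_i<e_i/D<(1+\eps)t_i$. Put $\fa=\prod\fa_i^{e_i}$. Then $\T(\ba)\subseteq\T(\fa^{1/D})$.

By Lemma~\ref{tilt}, for each $q$ there is a proper ideal $J$ in some $R_n$ with $q\,w(J)=w(\fa)$ for all $w$. It has $r$ generators, where $r$ is independent of $q$. Fix $q$ so large that $L=\lfloor q/D\rfloor-r-1$ satisfies $Le_i>qt_i$ for all $i$. Then $J^L\subseteq\ba_>$, so $J^L\subseteq\fc R_n$.

Since $\fa R_n$ is integral over $J^q$, there is $j_0$ with $\fa^{j+j_0}\subseteq J^{qj}$ for all $j$. As $(L+r)/q<1/D$, taking $j$ large gives integers $B$ and $E\ge L$ with
\begin{equation}\label{eq:BE}
\fa^B\subseteq J^E,\qquad B(L+r)/E\le1/D.
\end{equation}

Set $\eta=1/(2dE)$ and $U=R[[Z,T_1,\ldots,T_d]]$, with maximal ideal $\n$. For $1\le i\le d$ and $\nu\ge1$ let
$$P_{i,\nu}=(T_i-Z^\nu)^{p^n}-x_i.$$
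We prove by descending induction on $j$ that, for every choice of $P_i=P_{i,\nu_i}$ with $1\le i\le j$,
\begin{equation}\label{eq:ind}
\T(\ba_j)\subseteq\fc_j,
\end{equation}
where $\ba_j=(\fa U)^{1/D}(P_1\cdots P_j)^{1-\eta}$ and $\fc_j=\fc U+(P_1,\ldots,P_j)$.

Let $j=d$. We have $U/(P)\cong R_n[[Z]]$ as $R$-algebras. Lift the generators of $J$ to obtain an ideal $\widetilde J\subseteq U$. Then $\fa^B\subseteq\widetilde J^E+(P)$ and $\widetilde J^L\subseteq\fc_d$. So \eqref{eq:ind} follows from \eqref{eq:BE}, (T1) and Lemma~\ref{two}(b).

Assume \eqref{eq:ind} for $j$, and fix $P_1,\ldots,P_{j-1}$. The ring $U/\fc_{j-1}$ has the form $\Lambda[[Z,T_j]]$ for a Noetherian local $R$-algebra $\Lambda$. Modulo the maximal ideal of $\Lambda$, the elements $P_{j,\nu}$ become the pairwise coprime elements $(T_j-Z^\nu)^{p^n}$. By flatness, any two of them form a regular sequence on $U/\fc_{j-1}$. Hence $G=P_{j,1}\cdots P_{j,m}$ is a nonzerodivisor on that ring, and the induction hypothesis gives
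$$\T(\ba_{j-1}G^{1-\eta})\subseteq\bigcap_{\nu=1}^m\big(\fc_{j-1}+(P_{j,\nu})\big)=\fc_{j-1}+(G).$$

Given $N$, choose $m$ with $m\eta\ge N\dim U$. Since $G\in\n^m$, (T1) and Lemma~\ref{two}(a) yield
$$G\,\T(\ba_{j-1})\subseteq\T(\ba_{j-1}G^{1-\eta}\n^{m\eta})\subseteq\n^N\big(\fc_{j-1}+(G)\big).$$
Cancelling $G$ gives $\T(\ba_{j-1})\subseteq\fc_{j-1}+\n^N$. As $N$ is arbitrary, the induction is complete.

For $j=0$ we obtain $\T((\fa U)^{1/D})\subseteq\fc U$. Applying (T3) to a retraction $U\to R$ gives $\T(\fa^{1/D})\subseteq\fc$.
\end{proof}

The proof only uses rings of the same characteristic as $R$. So the theorem also holds for systems defined only in characteristic $p$, or only in mixed characteristic.

\section{Jumping numbers}\label{jump}

In this section $R$ has mixed characteristic. Since $R_\infty/\m R_\infty=C/(X)C$, Lemmas~\ref{gen} and \ref{tilt} have the following immediate consequence.

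\begin{obs}\label{thr}
Let $c_1,\ldots,c_r$ be a tilt of a proper $p$-open ideal $\fa$. Then the plus-pure threshold of $\fa$ is
$$\sup\{|\alpha| : \alpha\in\mathbb Z[1/p]_{\ge0}^r,\ c^\alpha\notin(X_1,\ldots,X_d)C\}.$$
\end{obs}

This is an $F$-threshold in any ring $k[[X^{1/p^n}]]$ containing the $c_i$. To reach all jumping numbers we work modulo higher powers of $p$.

\begin{prop}\label{modp}
Let each of $\fa$ and $\fb$ be the product of a monomial in $x_1,\ldots,x_d$ and a $p$-open ideal, and let $M\ge1$. Then the jumps of $\tau(\fa^t\fb)+p^MR$ are rational and have no limit point.
\end{prop}

\begin{proof}
Choose tilts $c_1,\ldots,c_r$ of $\fa$ and $c_1',\ldots,c_r'$ of $\fb$ as in Lemma~\ref{tilt}, repeating elements to make the lengths equal. Let a bar denote reduction modulo $p^M$, so that $\bar A_\infty=W(C)/p^M$. Fix $n$ such that all $[c_i]$ and $[c_i']$ lie in $\bar A_n$. Let $\fd$ and $\fd'$ be the ideals of $\bar A_n$ generated by these two families.

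For $t,s\ge0$ let $\mathcal I(t,s)\subseteq\bar A_\infty$ be generated by the elements $[c^\alpha c'^\beta]$ with $\alpha,\beta\in\mathbb Z[1/p]_{\ge0}^r$, $|\alpha|>t$ and $|\beta|>s$. Since $\bar A_\infty$ is free over $\bar A_n$, there is a smallest ideal $\Sigma(t,s)\subseteq\bar A_n$ whose extension contains $\mathcal I(t,s)$.

Let $\fc$ be an $\m$-primary ideal containing $p^M$, with preimage $\widetilde\fc\subseteq A$. By Lemmas~\ref{gen} and \ref{tilt}(b),
$$\tau(\fa^t\fb)\subseteq\fc\iff\mathcal I(t,1)\subseteq\widetilde\fc\bar A_\infty\iff\Sigma(t,1)\subseteq\widetilde\fc\bar A_n.$$
So $\Sigma(t,1)$ determines $\tau(\fa^t\fb)+p^MR$.

If $|\alpha|>r$, then some $\alpha_i\ge1$. Therefore
\begin{equation}\label{eq:skoda}
\begin{aligned}
\Sigma(t+1,s)&=\fd\,\Sigma(t,s)&&\text{for }t\ge r,\\
\Sigma(t,s+1)&=\fd'\,\Sigma(t,s)&&\text{for }s\ge r.
\end{aligned}
\end{equation}
Let $\varphi$ be the Frobenius automorphism of $W(C)$ and let $q=p^e$. Then $\varphi^e$ maps $\bar A_{n+e}$ onto $\bar A_n$, and $\mathcal I(t,s)$ onto $\mathcal I(qt,qs)$. For an ideal $\mathcal M\subseteq\bar A_n$ put $\Phi_q(\mathcal M)=\sum_\psi\psi(\varphi^{-e}\mathcal M)$, where $\psi$ runs through the $\bar A_n$-linear maps $\bar A_{n+e}\to\bar A_n$. Then
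\begin{equation}\label{eq:frob}
\Sigma(t,s)=\Phi_q(\Sigma(qt,qs)).
\end{equation}

Write $\Sigma(t)=\Sigma(t,r)$ and let $\mathcal S$ be its set of jumps. For $q\ge r$ we have $\Sigma(t,1)=\Phi_q(\fd'^{\,q-r}\Sigma(qt))$. So it suffices to show that $\mathcal S$ consists of rational numbers and has no limit point.

Since $\bar A_n$ is Noetherian, $\mathcal S$ contains no infinite decreasing sequence, and so it is countable. A limit of an increasing sequence of jumps is a jump, so $\mathcal S$ is closed. By \eqref{eq:skoda} and \eqref{eq:frob}, if $t\in\mathcal S$ then $pt\in\mathcal S$, and $t-1\in\mathcal S$ provided $t>r+1$. Hence $\mathcal S_0=\mathcal S\cap(r,r+1]$, viewed in $\mathbb R/\mathbb Z$, is a countable compact set stable under multiplication by $p$.

Suppose $\mathcal S_0$ is infinite. Its limit points form a nonempty compact stable set, which contains a minimal such set $\Omega$. Being countable and compact, $\Omega$ has an isolated point $t$. By minimality the orbit of $pt$ is dense in $\Omega$, so it contains $t$. Thus there is $t\in(r,r+1]$ that is a limit of smaller jumps and satisfies $a=(q-1)t\in\mathbb Z$ for some $q>1$.

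Put $\mathcal M_j=\Sigma(t-(t-r)/q^j)$. This descending chain does not stabilize. By \eqref{eq:skoda} and \eqref{eq:frob},
$$\mathcal M_{j+1}=\mathcal K\mathcal M_j,\qquad\text{where}\quad\mathcal K\mathcal M=\Phi_q\big(\fd^{\,a}\fd'^{\,(q-1)r}\mathcal M\big).$$

The operator $\mathcal K$ is given by a family of additive maps. They induce $q^{-1}$-linear maps on each finitely generated $k[[X^{1/p^n}]]$-module $p^i\mathcal M_0/p^{i+1}\mathcal M_0$. For such a module $\mathcal N$ the chain $\mathcal K^j\mathcal N$ stabilizes, by Gabber's lemma in the form proved by Blickle \cite[Section~2]{Bl}.

Stabilization passes to extensions. Indeed, suppose the chains for a stable submodule $\mathcal N\subseteq\mathcal M$ and for $\mathcal M/\mathcal N$ are constant from step $j$ on. Then $\mathcal K^j\mathcal M\subseteq\mathcal K^{j+1}\mathcal M+\mathcal N$, and so
$$\mathcal K^{2j}\mathcal M\subseteq\mathcal K^{2j+1}\mathcal M+\mathcal K^j\mathcal N=\mathcal K^{2j+1}\mathcal M.$$
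Hence the chain $\mathcal M_j$ stabilizes, a contradiction.

Therefore $\mathcal S_0$ is finite. Its elements have finite orbits, so they are rational. Finally, if $\mathcal S$ is nonempty, it has a least element, and thus $q\mathcal S\subseteq\mathcal S_0+\mathbb N$ for some $q$.
\end{proof}

An ideal that is not $p$-open need not have a tilt. The next two lemmas allow us to replace it by a monomial times a $p$-open ideal in more variables.

\begin{lemma}\label{jac}
Let $0\ne h\in R$, $U=R[[F_1,\ldots,F_m]]$ and $S=R[[\lambda_1,\ldots,\lambda_m]]$. Let $\iota:U\to S$ be the injective map with $\iota(F_j)=h\lambda_j$. Then $h^m\iota(\tau(\ba))\subseteq\tau(\ba S)$ for every formal product $\ba$ on $U$.
\end{lemma}

\begin{proof}
By (T2) and Lemma~\ref{trunc} we may assume that $\ba$ is $p$-open. Let $\fc$ be an ideal of finite colength in $S$ containing $\tau(\ba S)$. We apply Theorem~\ref{formula} to $U$ with the parameters $x,F$. Let $q=p^n$ and $g\in\ba_>\cap R_n[[F^{1/q}]]$. Write $g=\sum_\beta g_\beta F^\beta$ with $g_\beta\in R_n[[F]]$ and $\beta\in[0,1)^m$.

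Put $S'=R[[\lambda^{1/q}]]$. Extend $\iota$ to an $R^+$-algebra embedding $U^+\to S^+$ with $F_j^{1/q}\mapsto h^{1/q}\lambda_j^{1/q}$. Then $\iota(g)\in(\ba S)_>\subseteq\fc S^+$, and $\iota(g)$ is the image of
$$\sum_\beta h^{|\beta|}\iota(g_\beta)\lambda^\beta\in R^+\otimes_RS'=\bigoplus_\beta(R^+\otimes_RS)\lambda^\beta.$$

The map $R^+\otimes_RS'\to S^+$ is injective modulo the maximal ideal of $S'$, because setting $\lambda=0$ extends to a retraction $S^+\to R^+$. Modulo $\fc$, both sides are flat over $S'/\fc S'$ by Theorem~\ref{plus}(a). Using a composition series of $S'/\fc S'$, we see that the map is injective modulo $\fc$.

It follows that $h^{|\beta|}\iota(g_\beta)\in\fc(R^+\otimes_RS)$ for each $\beta$. Since $|\beta|\le m$, we get $h^m\iota(g_\beta)\in\fc S^+\cap R_n[[\lambda]]=\fc R_n[[\lambda]]$. So $h^m\iota$ sends every coefficient of $g$ into $\fc$.
\end{proof}

We say that $f_1,\ldots,f_m\in\m$ have \emph{simple normal crossings on $R[1/p]$} if, for every prime $\mathfrak p$ not containing $p$, the $f_j$ that lie in $\mathfrak p$ are part of a regular system of parameters of $R_{\mathfrak p}$. The following is a version of Tougeron's implicit function theorem \cite{To}.

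\begin{lemma}\label{toug}
Suppose $f_1,\ldots,f_m$ have simple normal crossings on $R[1/p]$, and let $S=R[[\lambda_1,\ldots,\lambda_m]]$. For all large $K$ there is a local homomorphism $\sigma:R\to S$, congruent to the inclusion modulo $p^K(\lambda)$, with $\sigma(f_j)S=(f_j+p^{2K}\lambda_j)S$ for all $j$.
\end{lemma}

\begin{proof}
Lift $f_j$ to $\widetilde f_j\in A$. In new variables $\delta_1,\ldots,\delta_d$ and $v_1,\ldots,v_m$, consider the power series over $R$
$$\Psi_0=\xi(x+\delta),\qquad\Psi_j=(1+v_j)\widetilde f_j(x+\delta)\quad(1\le j\le m).$$
Their constant terms are $0,f_1,\ldots,f_m$. Let $\mathsf D$ be the matrix of their linear terms.

Let $\mathfrak P$ be a maximal ideal of $A[1/p]$ containing $\xi$. Its residue field $\kappa$ is a finite separable extension of $W(k)[1/p]$, so the partial derivatives identify $\mathfrak P/\mathfrak P^2$ with $\kappa^d$. By hypothesis, the gradients of $\xi$ and of those $\widetilde f_j$ in $\mathfrak P$ are therefore independent over $\kappa$. Each remaining row of $\mathsf D$ has the entry $f_j\notin\mathfrak P$ in the column of $v_j$, where all other rows vanish. So $\mathsf D$ is surjective over $R[1/p]$.

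Hence for all large $K$ there is a matrix $\mathsf E$ over $R$ with $\mathsf D\mathsf E=p^K\,\mathrm{Id}$. Substitute $(\delta,v)=p^K\mathsf Ey$, where $y=(y_0,\ldots,y_m)$ are new variables. We obtain
$$\Psi=(0,f_1,\ldots,f_m)+p^{2K}(\lambda_0,\ldots,\lambda_m),\qquad\lambda_j\equiv y_j\pmod{(y)^2}.$$
Thus $R[[y]]/(\lambda_0)=S$. Since $\Psi_0$ vanishes in $S$, the assignment $X\mapsto x+\delta$ defines the required map $\sigma$.
\end{proof}

\begin{theorem}\label{rational}
Let $\fa=\fa_0f_1^{a_1}\cdots f_m^{a_m}$, where $\fa_0$ is $p$-open, $m\ge0$, and $f_1,\ldots,f_m$ have simple normal crossings on $R[1/p]$. Then the jumping numbers of $\fa$ are rational and have no limit point.
\end{theorem}

\begin{proof}
Choose $K\geq1$ and $\sigma$ as in Lemma~\ref{toug} with $p^K\in\fa_0$. Then $\sigma(\fa_0)S=\fa_0S$. Put $h=p^{2K}$, $U=R[[T_1,\ldots,T_m]]$ and $F_j=T_j-f_j$, so that $U=R[[F]]$. Let $\rho:U\to R$ be the retraction with $\rho(F_j)=0$. Write $T^a=\prod T_j^{a_j}$ and $f^a=\prod f_j^{a_j}$, and set
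$$\fb=\prod_{j=1}^m(F_j,h),\qquad\ba(t)=(\fa_0T^aU)^t\,\fb.$$
We claim that
\begin{equation}\label{eq:tube}
\tau(\fa^t)=\rho\big(\tau(\ba(t))\big)\quad\text{for all }t>0.
\end{equation}

Let $\iota$ be as in Lemma~\ref{jac}. Then $\iota(\fb)S=h^mS$ and $\iota(\fa_0T^a)S=\sigma(\fa)S$. For any formal product $\bb$ on $S$ we have $(h^m\bb)_>\subseteq h^m\bb_>$, because $S^+$ is integrally closed. Hence Lemma~\ref{jac} and (T3) give
$$h^m\iota\big(\tau(\ba(t))\big)\subseteq h^m\tau\big((\sigma(\fa)S)^t\big)\subseteq h^m\sigma\big(\tau(\fa^t)\big)S.$$
Cancelling $h^m$ and setting $\lambda=0$ gives $\rho(\tau(\ba(t)))\subseteq\tau(\fa^t)$.

Conversely, let $\fc$ be an $\m$-primary ideal containing $\rho(\tau(\ba(t)))$. Then $\ba(t)_>\subseteq(\fc,F)U^+$. Let $z\in(\fa^t)_>$. For some rational $t'>t$ we can write $z=z_0f^{at'}$, where $z_0\in R^+$ and $w(z_0)\ge t'w(\fa_0)$ for all $w$. For $q>1$ we then have
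$$z_0T^{at'}\prod_{j=1}^mF_j^{1-1/q}h^{2/q}\in\ba(t)_>\subseteq(\fc,F)U^+.$$
Theorem~\ref{plus}(a) for the regular ring $R[[F^{1/q}]]$ gives $z_0T^{at'}h^{2m/q}\in(\fc,F^{1/q})U^+$. Extend $\rho$ to a retraction $U^+\to R^+$ and apply it. We get $h^{2m/q}z\in\fc R^+$. By Corollary~\ref{pert}, $\tau(\fa^t)\subseteq\fc$. This proves \eqref{eq:tube}.

It remains to study the jumps of $\tau(\ba(t))$ for $t\le t_0$. The content of a monomial is read off directly, so $\tau((T^a)^t)$ is generated by $\mu_t=\prod T_j^{\lfloor ta_j\rfloor}$. By (T1) there is $M$ with
$$p^M\mu_tU\subseteq\tau(\ba(t))\subseteq\mu_tU\quad\text{for all }t\le t_0.$$
Therefore $\tau(\ba(t))=\big(\tau(\ba(t))+p^MU\big)\cap\mu_tU$ in this range. The family $\mu_tU$ has finitely many jumps up to $t_0$, all rational. The same holds for $\tau(\ba(t))+p^MU$, by Proposition~\ref{modp} applied to $U$ with the parameters $x,T$.
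\end{proof}

\begin{cor}\label{cases}
The jumping numbers of a nonzero proper ideal $\fa$, and in particular its plus-pure threshold, are rational and have no limit point in each of the following cases:
\begin{enumerate}[$($a$)$]
\item $\fa$ is $\m$-primary;
\item $\fa=(f)$ and $(R/f)[1/p]$ is regular, for instance when $R/f$ has an isolated singularity;
\item $\dim R=2$.
\end{enumerate}
\end{cor}

\begin{proof}
Cases (a) and (b) are immediate. In case (c), $\fa$ is a principal ideal times an ideal of finite colength. Absorb the latter, and all prime factors that divide $p$, into $\fa_0$. The other prime factors generate distinct maximal ideals of the one-dimensional ring $R[1/p]$, so they have simple normal crossings there.
\end{proof}

\section{Examples}\label{ex}

The first example shows that the tilt is not obtained by simply replacing $p$ with a variable.

\begin{exm}
Let $p$ be odd, $R=W(k)[[x,y]]$ and $\fa=(x^p+y^p,p^2)$. We claim that the plus-pure threshold of $\fa$ is
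$$t_0=\frac12+\frac2p-\frac1{2(p-1)}.$$
By contrast, the ideal $(X^p+Y^p,\Pi^2)$ of $k[[\Pi,X,Y]]$ has $F$-pure threshold $\frac12+\frac1p$.

Take $A=W(k)[[\Pi,X,Y]]$, $\xi=p-\Pi$ and $\pi=\Pi$. Put $Z=X+Y$ and $\Gamma=(Z^p-X^p-Y^p)/p$. Since $[X^p+Y^p]\equiv Z^p\pmod{p^2}$, one step of \eqref{eq:rec} gives the tilt $c,\Pi^2$, where
$$c=Z^p-\Pi\Gamma=Z^p+\Pi ZX^{p-1}+\sum_{i\ge2}\gamma_i\Pi Z^iX^{p-i},\qquad\gamma_i\in\mathbb F_p.$$
Give $\Pi,Z,X$ the weights $\frac12$, $\frac1p$ and $\frac{p-2}{2p(p-1)}$, whose sum is $t_0$. Both $c$ and $\Pi^2$ have order $1$, so the threshold is at most $t_0$ by Observation~\ref{thr}.

The initial form of $c$ is $Z^p+\Pi ZX^{p-1}$. Let
$$i=\frac{(p-2)(q/p-1)}{p-1},\qquad j=\frac{q-1}{p-1},\qquad b=\Big\lfloor\frac{q-1-j}2\Big\rfloor.$$
The numbers $i$ and $j$ add without carries in base $p$. Hence $\Pi^{j+2b}Z^{q-p+1}X^{q-1}$ occurs in $c^{i+j}\Pi^{2b}$, and this product is not in $(\Pi^q,Z^q,X^q)$. Since $(i+j+b)/q\to t_0$, the claim follows.
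\end{exm}

The second example shows that Theorem~\ref{formula} needs its hypothesis.

\begin{exm}
Let $R=W(k)[[x]]$ with parameters $p,x$, and let $f=x-p$ and $0<t<1$. Then $\tau(f^t)=R$, because $f$ is part of a regular system of parameters.

The extension $R\subseteq R_n$ is \'etale after inverting $px$, so $f$ is squarefree in the factorial ring $R_n$. Any $g\in(f^t)_>\cap R_n$ has a power divisible by $f$, and hence lies in $fR_n$. Thus the coefficients of $(f^t)_>\cap R_\infty$ generate only the ideal $(f)$.
\end{exm}

\end{document}
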